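\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{thmInt}{Theorem}
\renewcommand{\thethmInt}{\Alph{thmInt}}
\newtheorem{corInt}[thmInt]{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ca}{\mathscr A}
\newcommand{\cb}{\mathscr B}
\newcommand{\cd}{\mathscr D}
\newcommand{\car}{\mathscr R}
\newcommand{\cs}{\mathscr S}
\newcommand{\ct}{\mathscr T}
\newcommand{\cu}{\mathscr U}
\newcommand{\tsb}{\ct^{\mathrm{sb}}}
\newcommand{\bA}{\mathbf A}
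\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\fF}{\mathsf F}
\newcommand{\kK}{\mathbb K}
\newcommand{\Hc}{\mathrm H^0}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\ph}{\varphi}
\newcommand{\gen}[2]{\langle #1\rangle^{[#2]}}
\newcommand{\ogen}[2]{\overline{\langle #1\rangle}{}^{[#2]}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{Hocolim}
\DeclareMathOperator{\holim}{Holim}
\newcommand{\limone}{\operatorname{lim}^1}

\begin{document}

\title{Compact functors and uniqueness of enhancements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canonaco, Neeman and Stellari proved that uniqueness of enhancements
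propagates upwards along the inclusions between the natural subcategories of
a weakly approximable triangulated category. We give a short proof, in which
one Morita argument replaces the theory of excellent metrics and one formula
replaces the case-by-case reconstruction. The proof also covers the category
of pseudo-compact objects, which was left open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

By derived Morita theory \cite{Keller,SS}, an enhanced compactly generated
triangulated category can be rebuilt from its compact objects. Many familiar
categories fall outside this statement. The bounded derived category of a ring
lacks coproducts, and the category of bounded spectra does not even contain a
nonzero finite spectrum. For such a subcategory of a compactly generated
category there are two things to ask. Does it still see the compact objects of
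the ambient category? And can it be rebuilt from them?

The example of spectra suggests how to proceed. The sphere is not bounded, but
the functor $\pi_0$ which it represents makes sense on bounded spectra, where
it is pro-represented by the Postnikov tower of the sphere. So we keep track
of the functors defined by the compact objects, and do Morita theory with
these.

The general framework is that of Neeman's weakly approximable triangulated
categories \cite{N1}. Such a category $\ct$ has eight \emph{natural
subcategories}
\[
\ct^c,\quad\ct^b_c,\quad\ct^-_c\qquad\text{and}\qquad
\tsb,\quad\ct^b,\quad\ct^+,\quad\ct^-,\quad\ct,
\]
recalled in Section~\ref{sec:prel}. We write $\ct^\star$ for any one of them
and call $\star$ its \emph{type}. The first three types are \emph{small} and
the other five \emph{large}. Only $\ct^b_c$ needs extra hypotheses, which will
be among the following:
\begin{itemize}
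\item[(a)] $\ct$ is coherent;
\item[(b)] $\ct^c\subset\ct^b_c$;
\item[(b$'$)] $\ct^c\subset\ct^b_c$ and
${}^\perp(\ct^b_c)\cap\ct^-_c=\{0\}$.
\end{itemize}

\subsection*{The results}

Enhancements are stable $\infty$-categories, either all without linear
structure or all linear over a fixed commutative ring $\kK$. We never assume
that $\ct$ itself has one.

\begin{thmInt}\label{thm:main}
Let $\ct$ be weakly approximable and let $\ca\subset\cb=\ct^\star$ be natural
subcategories. If $\cb$ is $\ct^b_c$, assume {\rm(a)} or {\rm(b)}. If $\ca$ is
$\ct^b_c$, assume {\rm(a)} or {\rm(b$'$)}.

There is a recipe which turns an enhancement $\bA$ of $\ca$ into an
essentially small stable $\infty$-category $\bC(\bA)$. It uses only the
$\infty$-category $\bA$, the type of $\ca$ and, for $\ct^b_c$, the choice
between {\rm(a)} and {\rm(b$'$)}. If $\bB$ is any enhancement of $\cb$ and
$\bA\subset\bB$ is the induced enhancement of $\ca$, then
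\[
\bB\cong\Ind\big(\bC(\bA)\big)^\star .
\]
Suppose moreover that $\ca$ has a unique enhancement and that $\cb$ has an
enhancement. Then:
\begin{enumerate}[\upshape(1)]
\item The enhancement of $\cb$ is unique.
\item Let $\ca'\subset\cb'\subset\ct'$ be another such pair, of the same types
and with the same choice between {\rm(a)} and {\rm(b$'$)} when $\ca$ is
$\ct^b_c$. If $\ca'\cong\ca$ and $\cb'$ has an enhancement, then
$\cb'\cong\cb$.
\end{enumerate}
\end{thmInt}

This contains the main theorem of Canonaco, Neeman and Stellari
\cite[Theorem~6.3.3]{CNS} and its companion \cite[Theorem~6.4.1]{CNS}. Their
list also includes $\ct^c\cap\ct^b$ and $\tsb\cap\ct^b$, but these are allowed
only under (b), where they equal $\ct^c$ and $\tsb$. They too have two recipes
for $\ct^b_c$, and the proviso in (2) is hypothesis (iii) of
\cite[Theorem~6.4.1]{CNS}.

Theorem~\ref{thm:main} goes further in two respects. No hypothesis on $\ct$ is
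needed unless $\ct^b_c$ is involved, and $\cb=\ct^-_c$ is allowed. In
particular the following answers \cite[Question~6.3.5]{CNS}.

\begin{corInt}\label{cor:main}
Let $\ct$ be weakly approximable and suppose that $\ct^c$ has a unique
enhancement. Then each of $\ct^-_c$, $\tsb$, $\ct^b$, $\ct^+$, $\ct^-$ and
$\ct$ has at most one enhancement. So does $\ct^b_c$, if {\rm(a)} or {\rm(b)}
holds.
\end{corInt}

\subsection*{Relation with earlier work}

The proof in \cite{CNS} moves through the subcategories one inclusion at a
time, using three constructions on enhancements. It rests on the theory of good
and excellent metrics, on an enhanced duality theorem for metric completions,
and on the main theorem of \cite{CNS24}. We use none of these. Apart from
standard facts on compactly generated categories, $t$-structures and stable
$\infty$-categories, our only input is Reminder~\ref{rem:neeman}.

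Two observations account for the saving. First, the compact objects sit inside
the pro-objects of an enhancement of \emph{any} natural subcategory, so no
intermediate categories are needed. Second, to check that $X=\colim Z_n$ in an
enhancement it is enough to check that certain groups $\lim$ and $\limone$
vanish. This can be done in $\ct$, even if $\coprod Z_n$ lies outside the
enhanced subcategory.

Several ingredients are borrowed. Step~1 of Proposition~\ref{prop:morita} is
the d\'evissage of \cite{Keller,SS}, applied to $\tsb$ in
\cite[Proposition~3.2.9]{CNS}. Describing $\ct^c$ by towers in $\ct^b_c$, and
using an auxiliary object $H$ to make the description intrinsic, are ideas of
Neeman \cite{N2}, which we follow in Section~\ref{subsec:bounded}. For related
completions see Krause \cite{Krause} and Nikolaus--P\"utzst\"uck \cite{NP}.
That $\ct^c$ is intrinsic in $\ct^-$, in $\ct^-_c$ and, under (b$'$), in
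$\ct^b_c$, and that $\ct^b$ is intrinsic in $\ct^+$, is due to \cite{CNS24}.
The case of $\tsb$ is \cite[Proposition~2.2.12]{CNS}.
Section~\ref{sec:recog} is indebted to these papers, but proves everything it
needs.

\subsection*{Structure of the paper}

Section~\ref{sec:prel} recalls the definitions. Section~\ref{sec:morita}
constructs $\bC(\bB)$ from the compact functors and rebuilds $\bB$ from it.
Section~\ref{sec:recog}, which involves no enhancements, shows that the compact
functors are intrinsic. Section~\ref{sec:proof} combines the two. As a
by-product it recovers the remaining main result of \cite{CNS}, the invariance
of the natural inclusions.

\subsection*{Notation}

We write $\Hc(\bB)$ for the homotopy category of a stable $\infty$-category
$\bB$, $\Hom$ for morphisms in it, and $\map$ for mapping spectra. An inverse
system is \emph{eventually constant} if almost all its transition maps are
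bijective. As the poset $\mathbb N$ is a free category, direct and inverse
sequences in $\Hc(\bB)$ lift to $\bB$, and morphisms of sequences lift to
morphisms between any chosen lifts.

\section{Weakly approximable categories and their subcategories}
\label{sec:prel}

In this section $\ct$ is a triangulated category with coproducts and a compact
generator $G$. We define the natural subcategories in this generality, and
then specialize.

\subsection{The natural subcategories}

Put $h^i(X):=\Hom(G,\Sigma^iX)$. Let $\sup X$ and $\inf X$ be the supremum and
infimum of the integers $i$ with $h^i(X)\ne0$. A sequence of objects $D_n$ is
\emph{null} if $\sup D_n\to-\infty$. Thus morphisms $f_n$ have null cones if
and only if, for each $m$, almost all $f_n$ are bijective on $h^i$ for all
$i\geq m$.

Let $\gen G{p,q}$ be the smallest strictly full subcategory containing the
$\Sigma^{-i}G$ with $p\leq i\leq q$ and closed under extensions and direct
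summands. Closing under coproducts as well gives $\ogen G{p,q}$. An object of
the latter has no nonzero maps to an object whose $h^i$ vanish for
$p\leq i\leq q$. Hence
\begin{equation}\label{eq:cells}
\parbox{0.85\textwidth}{if $E\in\ogen G{-m,m}$, then $\Hom(E,-)$ inverts every
morphism which is bijective on $h^i$ for $|i|\leq m+1$.}
\end{equation}
Recall that $\ct$ has products, that its idempotents split, and that
$h^*(\hocolim D_n)=\colim h^*(D_n)$. If this colimit is zero then so is
$\hocolim D_n$, that is, $1-\mathit{shift}$ is an automorphism of
$\coprod D_n$. Applying $\Hom(-,Y)$ shows that
\begin{equation}\label{eq:vanish}
\parbox{0.85\textwidth}{if $\colim h^*(D_n)=0$, then
$\lim\Hom(D_n,Y)=\limone\Hom(D_n,Y)=0$ for all $Y\in\ct$.}
\end{equation}

\begin{defin}\label{def:natural}
The subcategories $\ct^-$ and $\ct^+$ are given by the conditions
$\sup X<\infty$ and $\inf X>-\infty$, and $\ct^b:=\ct^-\cap\ct^+$. The compact
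objects form $\ct^c=\bigcup_m\gen G{-m,m}$, and
$\tsb:=\bigcup_m\ogen G{-m,m}$. An object $X$ lies in $\ct^-_c$ if there are
morphisms $E_n\to X$ with $E_n\in\ct^c$ and null cones. Finally
$\ct^b_c:=\ct^-_c\cap\ct^b$.
\end{defin}

Any two compact generators are finitely built from each other, so neither
these subcategories nor the null sequences depend on $G$. If $\Hc(\Ind\bC)$
has a compact generator, $\Ind(\bC)^\star$ denotes the full subcategory of
$\Ind\bC$ on the objects of $\Hc(\Ind\bC)^\star$.

A \emph{resolution} of $X$ is a sequence $E_1\to E_2\to\cdots$ with compatible
maps to $X$ inducing $\colim h^*(E_n)\cong h^*(X)$. Then
$X\cong\hocolim E_n$. The resolution is \emph{fast} if the maps $E_n\to X$
have null cones.

\begin{lemma}\label{lem:res}
Let $X\in\ct$.
\begin{enumerate}[\upshape(i)]
\item $X$ has a resolution in $\tsb$.
\item For every $m\geq0$ there is a morphism $E\to X$, with
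$E\in\ogen G{-m-2,m}$, which is bijective on $h^i$ for $|i|\leq m$.
\item If $X\in\ct^-_c$, then $X$ has a fast resolution in $\ct^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix integers $m_n\geq0$ and start from $E_1=0$. Given $E_n\to X$, let $K_n$ and
$P_n$ be coproducts of objects $\Sigma^{-i}G$ with $|i|\leq m_n$, indexed by
the elements of $\ker(h^iE_n\to h^iX)$ and of $h^iX$ respectively. Put
$E_{n+1}:=\cone(K_n\to E_n)\oplus P_n$, and extend the evident maps
$E_n\to X$ and $P_n\to X$ to it. The choice $m_n=n$ gives (i). The choice
$m_n=m$ gives (ii), with $E=\hocolim E_n$.

For (iii), take $E_n\to X$ as in Definition~\ref{def:natural}. By
\eqref{eq:cells} each of these maps factors through $E_k\to X$ for $k\gg0$, so
a subsequence forms a fast resolution.
\end{proof}

\subsection{Weak approximability}

\begin{defin}[\cite{N1,N2}]
The category $\ct$ is \emph{weakly approximable} if, for some compact
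generator $G$, some $t$-structure and some integer $a>0$,
\begin{enumerate}[\upshape(i)]
\item $G\in\ct^{\leq a}$ and $\Hom(G,\ct^{\leq-a})=0$;
\item every $X\in\ct^{\leq0}$ fits in a triangle $E\to X\to D$ with
$E\in\ogen G{-a,a}$ and $D\in\ct^{\leq-1}$.
\end{enumerate}
It is \emph{coherent} if in addition there is an $N$ such that every
$X\in\ct^-_c$ fits in a triangle $X'\to X\to X''$ with
$X'\in\ct^-_c\cap\ct^{\leq N}$ and $X''\in\ct^b_c\cap\ct^{\geq0}$.
\end{defin}

From now on $\ct$ is weakly approximable and such data are fixed. The next
lemma is well known; compare \cite[Lemma~3.9]{BNP}.

\begin{lemma}\label{lem:bounds}
If $X\in\ct^{\leq n}$ then $\sup X\leq n+a$, and if $X\in\ct^{\geq n}$ then
$\inf X\geq n-a$. Conversely, if $\sup X\leq n$ then $X\in\ct^{\leq n+a}$, and
if $\inf X\geq n$ then $X\in\ct^{\geq n-a}$. In particular
\begin{equation}\label{eq:orth}
\Hom(X,Y)=0\qquad\text{whenever}\qquad\sup X+2a<\inf Y .
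\end{equation}
\end{lemma}

\begin{proof}
The first sentence follows from axiom (i), and shows that the $t$-structure is
nondegenerate. Suppose that $h^i(X)=0$ for $|i|\leq a$, and take a triangle
$E\to X^{\leq0}\to D$ as in axiom (ii). Since $\Hom(E,X)=0$, the map
$X^{\leq0}\to X$ factors through $D\in\ct^{\leq-1}$. Hence the zeroth
cohomology object of $X$ vanishes. Applying this to the shifts of $X$ gives the
second sentence, because for a nondegenerate $t$-structure the cohomology
objects detect $\ct^{\leq n}$ and $\ct^{\geq n}$
\cite[Proposition~1.3.7]{BBD}.
\end{proof}

\begin{reminder}\label{rem:neeman}
We take the following from \cite[Section~2]{N1}; see Corollaries~2.2 and~2.14
there. The subcategory $\ct^-_c$ is thick. There is an integer $b>0$ such that
every $X\in\ct^{\leq0}$ receives compatible maps from a sequence
$E_1\to E_2\to\cdots$ with
\[
E_n\in\ogen G{1-n-b,b}\qquad\text{and}\qquad
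\cone(E_n\to X)\in\ct^{\leq-n}.
\]
If moreover $X\in\ct^-_c$, one can take $E_n\in\gen G{1-n-b,b}$.
\end{reminder}

So every object of $\ct^-$ has a fast resolution in $\tsb$. Together with
Lemma~\ref{lem:bounds}, this also shows that Definition~\ref{def:natural}
agrees with the definitions by $t$-structures used in \cite{CNS}.

A \emph{tower for $X$} is an inverse sequence $\cdots\to X_2\to X_1$ with
compatible maps $X\to X_n$ having null cones. Then $X\cong\holim X_n$, as one
sees on $h^*$. By \eqref{eq:cells} and \eqref{eq:orth}, for $E\in\tsb$ and
$Y\in\ct^+$ we have
\begin{equation}\label{eq:tower}
\Hom(E,X)\xrightarrow{\sim}\Hom(E,X_n),\qquad
\Hom(X_n,Y)\xrightarrow{\sim}\Hom(X,Y)\qquad(n\gg0).
\end{equation}
Every $X\in\ct^-$ has a tower in $\ct^b$, namely $(X^{\geq-n})$. If $\ct$ is
coherent, every $X\in\ct^-_c$ has a tower in $\ct^b_c$. Indeed coherence gives
maps $X\to X_n\in\ct^b_c$ with null cones, and by \eqref{eq:orth} each factors
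through $X\to X_k$ for $k\gg0$, so we may pass to a subsequence.

\section{Morita theory for the natural subcategories}\label{sec:morita}

We first extract an enhancement of $\ct^c$ from an enhancement of a natural
subcategory, and then go back.

\subsection{Passing from enhancements of $\cb$ to enhancements of $\ct^c$}

\begin{setting}\label{set:B}
Let $\cb=\ct^\star$ be a natural subcategory, and assume (a) or (b) if it is
$\ct^b_c$. Put $\cs:=\ct^c$ if $\star$ is small and $\cs:=\tsb$ if $\star$ is
large. Then either $\cs\subset\cb$, or else $\cb\subset\ct^+$ and every object
of $\cs$ has a tower in $\cb$. For each $E\in\cs$ fix a tower $(E_n)$ in $\cb$,
taken to be constant if $\cs\subset\cb$.
\end{setting}

For $E\in\cs$ let $\ph_E$ be the restriction of $\Hom(E,-)$ to $\cb$. By
\eqref{eq:tower} we have $\ph_E=\colim\Hom(E_n,-)$ and, for $V\in\cs$,
\begin{equation}\label{eq:nat}
\Nat(\ph_E,\ph_V)=\lim\Hom(V,E_n)=\Hom(V,E).
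\end{equation}

\begin{defin}
A functor from $\cb$ to abelian groups is \emph{compact} if it is isomorphic to
$\ph_C$ for some $C\in\ct^c$.
\end{defin}

Let $\bB$ be an enhancement of $\cb$, and let
$\bP(\bB):=\Fun^{\mathrm{ex}}(\bB,\Sp)^{\mathrm{op}}$ be the opposite of the
category of exact functors to spectra, formed in a larger universe if
necessary. It is stable and contains $\bB$ by the Yoneda embedding. For
$P\in\bP(\bB)$ put $\ph_P:=\Hom(P,-)|_\cb=\pi_0P$. A morphism of $\bP(\bB)$ is
invertible if and only if it induces an isomorphism of these functors. An
inverse sequence $(X_n)$ in $\bB$ has a limit $P$ in $\bP(\bB)$, and
$\ph_P=\colim\Hom(X_n,-)$.

\begin{lemma}\label{lem:hat}
There is a fully faithful triangulated functor $\cs\to\Hc(\bP(\bB))$,
$E\mapsto\widehat E$, with $\ph_{\widehat E}=\ph_E$ naturally in $E$. Every
$P\in\bP(\bB)$ with $\ph_P\cong\ph_E$ is isomorphic to $\widehat E$.
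\end{lemma}

\begin{proof}
If $\cs\subset\cb$ this is Yoneda's lemma. Otherwise lift $(E_n)$ to $\bB$ and
let $\widehat E$ be its limit in $\bP(\bB)$, so that
$\ph_{\widehat E}=\ph_E$. For any $P$ we have
$\lim\Hom(P,E_n)=\Nat(\ph_E,\ph_P)$, and the Milnor sequence reads
\[
0\to\limone\Hom(\Sigma P,E_n)\to\Hom(P,\widehat E)\to\Nat(\ph_E,\ph_P)\to0 .
\]
Surjectivity gives the last assertion. For $P=\widehat V$ with $V\in\cs$ the
$\limone$ vanishes by \eqref{eq:tower}, so
\begin{equation}\label{eq:hat}
\Hom(\widehat V,\widehat E)=\Nat(\ph_E,\ph_V)=\Hom(V,E).
\end{equation}
This makes $E\mapsto\widehat E$ a fully faithful functor commuting with
$\Sigma$.

Let $E\to E'\to E''\to\Sigma E$ be a distinguished triangle in $\cs$. By
\eqref{eq:tower}, after passing to a subsequence of $(E_n)$, the first map
extends to a morphism of inverse sequences $(E_n)\to(E'_n)$. Lift it to $\bB$
and take cofibers. We obtain an inverse sequence of distinguished triangles
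\[
E_n\to E'_n\to Z_n\to\Sigma E_n
\]
in $\cb\subset\ct$. Let $W_n$ be the set of maps $E''\to Z_n$ which complete
$E\to E_n$ and $E'\to E'_n$ to a morphism of triangles in $\ct$. It is nonempty
by [TR3], and it is a fiber of
\[
\Hom(E'',Z_n)\to\Hom(E',Z_n)\times\Hom(E'',\Sigma E_n).
\]
These three systems of groups are eventually constant, by \eqref{eq:tower} and
the five lemma. Hence so is $(W_n)$, and we can choose compatible
$w_n\in W_n$. By the five lemma the $w_n$ have null cones, so $(Z_n)$ is a
tower for $E''$. The limit in $\bP(\bB)$ of our cofiber sequences is therefore
a distinguished triangle which induces the same sequence of functors on $\cb$
as the given triangle. By \eqref{eq:hat} it is isomorphic to the image of that
triangle.
\end{proof}

\begin{construction}\label{con:C}
Let $\bC(\bB)\subset\bP(\bB)$ be the full subcategory of those $P$ for which
$\ph_P$ is compact. By Lemma~\ref{lem:hat} it is an enhancement of $\ct^c$.
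\end{construction}

\begin{corollary}\label{cor:restrict}
Let $\ca\subset\cb$ both be as in Setting~\ref{set:B}, and let
$\bA\subset\bB$ be the induced enhancement of $\ca$. Restriction of functors
$\bP(\bB)\to\bP(\bA)$ induces an equivalence $\bC(\bB)\to\bC(\bA)$.
\end{corollary}

\begin{proof}
Restriction replaces $\ph_P$ by $\ph_P|_\ca$. By Lemma~\ref{lem:hat} it takes
the object attached to $C\in\ct^c$ to the object attached to $C$. By
\eqref{eq:hat} it induces the identity of $\Hom(C,C')$ on morphisms.
\end{proof}

\subsection{Going back}

\begin{prop}\label{prop:morita}
In Setting~\ref{set:B}, for every enhancement $\bB$ of $\cb=\ct^\star$ the
restricted Yoneda functor is an equivalence $\bB\to\Ind(\bC(\bB))^\star$.
\end{prop}

\begin{proof}
We use Lemma~\ref{lem:hat} to drop the hats. Thus, for $E\in\cs$ and $Z$ in
$\cs$ or $\cb$, the group $\Hom(E,Z)$ is the same in $\ct$ and in $\bP(\bB)$.
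Let $\bE\subset\bP(\bB)$ be the thick subcategory generated by $\cs$ and $\cb$,
write $\bC=\bC(\bB)$, and consider the exact functor
\[
\fF\colon\bE\to\Ind\bC=\Fun^{\mathrm{ex}}(\bC^{\mathrm{op}},\Sp),\qquad
\fF Z:=\map(-,Z)|_\bC .
\]
The category $\cd:=\Hc(\Ind\bC)$ has the compact generator $\fF G$, and
$\cd^c=\fF(\ct^c)$ because $\ct^c$ is idempotent complete. By Yoneda's lemma
\begin{equation}\label{eq:F}
\Hom(E,Z)\to\Hom(\fF E,\fF Z)
\end{equation}
is bijective for $E\in\ct^c$. In particular $h^*(\fF Z)=h^*(Z)$ for $Z$ in
$\cs$ or $\cb$.

\smallskip
\emph{Step 1: the objects of $\cs$.}
Suppose that $\cs=\tsb$. Since $h^*$ respects coproducts, $\fF$ takes the
coproduct in $\ct$ of any family in $\ogen G{-m,m}$ to a coproduct in $\cd$.
Consider the $E\in\ogen G{-m,m}$ for which \eqref{eq:F} is bijective for all
$Z$ in $\cs$ or $\cb$. They are therefore closed under coproducts, as well as
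under extensions and summands, so they exhaust $\ogen G{-m,m}$. In particular
$\fF$ is fully faithful on $\cs$. As idempotents split in $\ct$, it follows
that $\fF$ maps $\ogen G{-m,m}$ onto $\ogen{\fF G}{-m,m}$.

For either choice of $\cs$, then, \eqref{eq:F} is bijective for $E\in\cs$ and
$Z\in\cb$, and $\fF$ identifies $\cs$ with $\cd^c$ or $\cd^{\mathrm{sb}}$
respectively. This settles the cases $\cb=\ct^c$ and $\cb=\tsb$, which we now
exclude.

\smallskip
\emph{Step 2: full faithfulness.}
Call $Z\in\bE$ \emph{good} if $\map(Z,Y)\to\map(\fF Z,\fF Y)$ is an equivalence
for all $Y\in\bB$. The objects of $\cs$ are good. Suppose that $X\in\cb$ has a
resolution $(Z_n)$ by good objects, all in $\cs$ or all in $\cb$. Lift it to
$\bE$, and let $(D_n)$ be the sequence of cofibers of $Z_n\to X$. Looking at
$h^*$ we see that $\fF X=\colim\fF Z_n$, whence
\[
\map(\fF X,\fF Y)=\lim\map(\fF Z_n,\fF Y)=\lim\map(Z_n,Y).
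\]
The fiber of the map from $\map(X,Y)$ to this limit is $\lim\map(D_n,Y)$. So
$X$ is good provided that $\lim\Hom(D_n,Y)=\limone\Hom(D_n,Y)=0$ for all
$Y\in\cb$. This holds in two situations.
\begin{enumerate}[\upshape(i)]
\item The $Z_n$ lie in $\cb$. Then $(D_n)$ is a sequence in $\cb\subset\ct$
with $\colim h^*(D_n)=0$, and \eqref{eq:vanish} applies.
\item The resolution is fast and $\cb\subset\ct^+$. By \eqref{eq:orth}, for
each $Y\in\cb$ the map $\Hom(X,Y)\to\Hom(Z_n,Y)$ is bijective for $n\gg0$. So
$\Hom(D_n,Y)=0$ for $n\gg0$.
\end{enumerate}
If $\cs\subset\cb$, every $X\in\cb$ is good by (i) and Lemma~\ref{lem:res}.
Otherwise $\cb\subset\ct^+$. Every bounded $X\in\cb$ then has a fast resolution
in $\cs$, and is good by (ii). This leaves $\cb=\ct^+$, where we apply (i) to
the resolution of $X$ by the bounded objects $X^{\leq n}$.

\smallskip
\emph{Step 3: the essential image.}
Since $\fF$ preserves $h^*$ and takes $\ct^c$ to $\cd^c$, it takes $\cb$ into
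$\cd^\star$. Conversely let $M\in\cd^\star$. By Lemma~\ref{lem:res} for $\cd$
and by Step~1, there is a sequence $(V_n)$ in $\cs$ such that $(\fF V_n)$ is a
resolution of $M$, fast if $\star$ is small. Form $X:=\hocolim V_n$ in $\ct$.
The maps $h^*(V_n)\to h^*(X)$ are identified with the maps
$h^*(\fF V_n)\to h^*(M)$, so $X\in\ct^\star=\cb$ by
Definition~\ref{def:natural}. Now $(\fF V_n)$ is a resolution of both $\fF X$
and $M$, and hence $\fF X\cong M$.
\end{proof}

\begin{remark}\label{rmk:linear}
Suppose that $\bB$ is $\kK$-linear, that is, a module over the perfect
complexes of $\kK$-modules. Then so is $\bP(\bB)$; in dg terms it is the
opposite of the derived category of left dg modules. Its thick subcategories
$\bC$ and $\bE$ are submodules, and Yoneda embeddings and restriction of
modules are linear functors. So the equivalences of
Corollary~\ref{cor:restrict} and Proposition~\ref{prop:morita} are
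$\kK$-linear.
\end{remark}

\section{The compact functors are intrinsic}\label{sec:recog}

Construction~\ref{con:C} refers to $\ct$ only through the class of compact
functors. We now describe this class, for each natural subcategory $\ca$, in
terms of the triangulated category $\ca$ alone.

\subsection{The categories containing $\ct^c$}

If $\ct^c\subset\ca$ the compact functors are representable, and it suffices to
recognize $\ct^c$ inside $\ca$. For $\ca=\ct^c$ and $\ca=\ct$ there is nothing
to do.

If $\ca$ is of large type, the coproducts which exist in $\ca$ agree with those
of $\ct$. Indeed the members of such a family are direct summands of a single
object of $\ca$, so their coproduct in $\ct$ lies in $\ca$.

\begin{lemma}\label{lem:coprod}
Let $\ca$ be $\tsb$ or $\ct^-$. An object $C\in\ca$ lies in $\ct^c$ if and only
if $\Hom(C,-)$ respects the coproducts which exist in $\ca$.
\end{lemma}

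\begin{proof}
Necessity follows from the above. For sufficiency, take any family
$X_\lambda$ in $\ct$. It is enough to find maps $E_\lambda\to X_\lambda$, with
$\coprod E_\lambda\in\ca$, such that $\Hom(C,-)$ inverts each of them and their
coproduct. For $\tsb$ use Lemma~\ref{lem:res}(ii) with $m$ large, and
\eqref{eq:cells}. For $\ct^-$ use $E_\lambda=X_\lambda^{\leq m}$ with $m$
large, and Lemma~\ref{lem:bounds}.
\end{proof}

Now let $\ca$ be $\ct^-_c$, or $\ct^b_c$ under hypothesis (b$'$). In both cases
$\ct^c\subset\ca\subset\ct^-_c$ and ${}^\perp\ca\cap\ct^-_c=\{0\}$. Call a
sequence $D_1\to D_2\to\cdots$ in $\ca$ \emph{negligible} if
\begin{enumerate}[\upshape(i)]
\item there is an $H\in\ca$ such that, for every $m$, the cone of
$D_n\to D_{n+1}$ lies in $\gen H{-\infty,-m}$ for $n\gg0$;
\item $\lim\Hom(D_n,Y)=\limone\Hom(D_n,Y)=0$ for all $Y\in\ca$.
\end{enumerate}

\begin{lemma}\label{lem:negl}
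An object $C\in\ca$ lies in $\ct^c$ if and only if $\colim\Hom(C,D_n)=0$ for
every negligible sequence.
\end{lemma}

\begin{proof}
Let $(D_n)$ be negligible and put $D:=\hocolim D_n$. By (i) the transition maps
have null cones, and hence so do the maps $D_n\to D$. As $D_n\in\ct^-_c$, it
follows that $D\in\ct^-_c$. By (ii) we have $D\in{}^\perp\ca$. Thus $D=0$, and
$\colim\Hom(C,D_n)=\Hom(C,D)=0$ for every compact $C$.

Conversely suppose that $C$ satisfies the condition. Take a fast resolution
$(E_n)$ of $C$ in $\ct^c$, with cones $D_n\in\ca$. The octahedral axiom gives
maps $D_n\to D_{n+1}$ under $C$, whose cones $\Sigma\cone(E_n\to E_{n+1})$ are
compact and null. Every compact $K\in\ct^{\leq0}$ lies in $\gen G{-\infty,b}$,
since by \eqref{eq:cells} its identity lifts to a term of the sequence in
Reminder~\ref{rem:neeman}. So (i) holds with $H=G$, while (ii) holds by
\eqref{eq:vanish}. Hence $C\to D_n$ vanishes for some $n$, and $C$ is a direct
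summand of $E_n$.
\end{proof}

\subsection{The bounded below categories}\label{subsec:bounded}

Let $(\ca,\car,\cs)$ be $(\ct^b,\ct^-,\tsb)$ or, when $\ct$ is coherent,
$(\ct^b_c,\ct^-_c,\ct^c)$. By truncation or coherence, and
Lemma~\ref{lem:bounds}, there is an $N$ such that for all $X\in\car$ and all
$n$ we have a triangle
\begin{equation}\label{eq:trunc}
X'\to X\to X''\qquad\text{with}\quad
\sup X'\leq n+N,\quad X''\in\ca,\quad\inf X''\geq n .
\end{equation}
For $H\in\ca$ put $\cu(H):={}^\perp\big(\{\Sigma^iH: i\geq0\}^\perp\big)$, both
orthogonals being taken in $\ca$.

\begin{lemma}\label{lem:null}
A sequence of objects $D_n\in\ca$ is null if and only if there is an $H\in\ca$
such that, for every $m$, we have $D_n\in\Sigma^m\cu(H)$ for $n\gg0$.
\end{lemma}

\begin{proof}
Given $H$, fix $n>\sup H+2a$. If $X\in\cu(H)$, then the map $X\to X''$ of
\eqref{eq:trunc} vanishes, because $\Hom(\Sigma^iH,X'')=0$ for $i\geq0$ by
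\eqref{eq:orth}. So $\sup X\leq n+N$ for all $X\in\cu(H)$, which proves
sufficiency.

For necessity use \eqref{eq:trunc} to choose a triangle $G'\to G\to H$ with
$H\in\ca$ and $\sup G'<-2a$. Let $Y\in\ca$ be nonzero and put $j:=\inf Y$. By
\eqref{eq:orth} a nonzero map $G\to\Sigma^jY$ factors through $H$. Hence
$\inf Y\geq1$ for all $Y\in\{\Sigma^iH: i\geq0\}^\perp$. By \eqref{eq:orth}
again, $\cu(H)$ contains every $X\in\ca$ with $\sup X\leq-2a$.
\end{proof}

The compact functors on $\ca$ are the functors $\colim\Hom(X_n,-)$, where
$(X_n)$ is a tower in $\ca$ for a compact object. In view of
Lemma~\ref{lem:null}, the following description of these towers is intrinsic.

\begin{lemma}\label{lem:towers}
Let $(X_n)$ be an inverse sequence in $\ca$ and put $\ph:=\colim\Hom(X_n,-)$.
Then $(X_n)$ is a tower for a compact object if and only if
\begin{enumerate}[\upshape(i)]
\item its transition maps have null cones;
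\item $\ph(D_k)=0$ for $k\gg0$, for every null sequence $(D_k)$ in $\ca$;
\item in the case $\ca=\ct^b$, the functor $\ph$ respects the coproducts which
exist in $\ca$.
\end{enumerate}
\end{lemma}

\begin{proof}
Necessity follows from \eqref{eq:cells} and \eqref{eq:tower}. Assume (i)--(iii)
and put $X:=\holim X_n$. By (i) and the Milnor sequence for $h^*$, the sequence
$(X_n)$ is a tower for $X$. So $X\in\ct^-$ and $\ph=\Hom(X,-)|_\ca$.

We check that $X\in\car$ also when $\car=\ct^-_c$. Fix $k$. The $X_n$ are
uniformly bounded above, so Reminder~\ref{rem:neeman} gives a single $m$ such
that each $X_n$ receives a map from an object of $\gen G{-m,m}$ with cone in
$\ct^{\leq-k}$. For $n\gg0$ this map lifts to $X$ by \eqref{eq:cells}, and the
cone of the lift has $\sup\leq a-k$. Thus $X\in\ct^-_c$.

Next we show that $X\in\cs$. By (ii) there is an $s$ such that $\Hom(X,Y)=0$
for all $Y\in\ca$ with $\sup Y\leq s$. Choose a triangle $E\to X\to D$ with
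$E\in\cs$ and $\sup D<s$. The object $D\in\car$ has a tower $(Y_n)$ in $\ca$,
and $\sup Y_n<s$ for $n\gg0$. For such $n$ the functor $\Hom(X,-)$ kills $Y_n$
and $\Sigma^{-1}Y_n$, so it kills $D\cong\holim Y_n$. Therefore $X$ is a direct
summand of $E$.

This finishes the proof if $\cs=\ct^c$. If $\cs=\tsb$, take any family
$Y_\lambda$ in $\ct$. By \eqref{eq:cells} and Lemma~\ref{lem:bounds}, for $r$
large $\Hom(X,-)$ inverts the maps
\[
Y_\lambda\longleftarrow Y_\lambda^{\leq r}\longrightarrow
\big(Y_\lambda^{\leq r}\big)^{\geq-r}
\]
and their coproducts. The coproduct of the right-hand terms lies in $\ct^b$, so
(iii) shows that $X$ is compact.
\end{proof}

By \eqref{eq:tower}, the same towers in $\ct^b$ give the compact functors on
$\ct^+$. It remains to recognize $\ct^b$ inside $\ct^+$.

\begin{lemma}\label{lem:plus}
An object $X\in\ct^+$ lies in $\ct^b$ if and only if, for every $Y\in\ct^+$, we
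have $\Hom(X,\Sigma^{-n}Y)=0$ for $n\gg0$.
\end{lemma}

\begin{proof}
Necessity is \eqref{eq:orth}. For sufficiency take
$Y=\coprod_{n\geq0}\Sigma^n(X^{\geq n})$, which has $\inf Y\geq-a$. Then
$X\to X^{\geq n}$ vanishes for some $n$, so $X\in\ct^{\leq n-1}$.
\end{proof}

Lemmas~\ref{lem:coprod}--\ref{lem:plus} cover all the types, and we have proved
the following.

\begin{prop}\label{prop:intrinsic}
Let $\ca\subset\ct$ and $\ca'\subset\ct'$ be natural subcategories of the same
type in two weakly approximable categories. If $\ca$ is $\ct^b_c$, assume that
$\ct$ and $\ct'$ both satisfy {\rm(a)} or both satisfy {\rm(b$'$)}. Then the
compact functors on $\ca$ and on $\ca'$ are characterized by the same
conditions, involving only the triangulated structure. In particular every
triangle equivalence $\ca\to\ca'$ identifies the two classes.\qed
\end{prop}

\section{Proofs of the main results}\label{sec:proof}

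It remains to assemble the two halves of the argument.

\subsection{Uniqueness of enhancements and extending equivalences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The recipe is Construction~\ref{con:C}, with the compact functors on
$\Hc(\bA)$ described as in Proposition~\ref{prop:intrinsic}.
Proposition~\ref{prop:morita} and Corollary~\ref{cor:restrict} give
\[
\bB\cong\Ind(\bC(\bB))^\star\cong\Ind(\bC(\bA))^\star .
\]
In the situation of (2), take any enhancements $\bB$ of $\cb$ and $\bB'$ of
$\cb'$. The induced enhancements $\bA$ and $\bA'$ are equivalent, since
$\ca\cong\ca'$ has only one. By Proposition~\ref{prop:intrinsic} an equivalence
$\bA\cong\bA'$ induces $\bC(\bA)\cong\bC(\bA')$, and the formula gives
$\bB\cong\bB'$. Passing to homotopy categories proves (2), and taking
$\ct'=\ct$ proves (1). In the linear case all these equivalences are linear by
Remark~\ref{rmk:linear}.
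\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For any enhancement $\bB$ of one of the listed categories, $\bC(\bB)$ is the
unique enhancement of $\ct^c$. It determines $\bB$ by
Proposition~\ref{prop:morita}.
\end{proof}

\subsection{Invariance of the inclusions}

The following is not needed above. It recovers \cite[Theorem~2.2.13]{CNS}, most
of which was first proved in \cite{CNS24}.

\begin{corollary}
In the situation of Proposition~\ref{prop:intrinsic}, every triangle
equivalence $\ca\to\ca'$ takes $\ca\cap\ct^\star$ onto
$\ca'\cap(\ct')^\star$, for each type $\star$ other than $\mathrm{sb}$. If
$\ca$ is $\ct^-$ or $\ct^b$, the same holds for $\star=\mathrm{sb}$.
\end{corollary}

\begin{proof}
By \eqref{eq:nat} the category $\ct^c$, with its shift, is the opposite of the
category of compact functors on $\ca$, and $\Hom(C,X)=\ph_C(X)$. So $\ca$
determines the functor $\Hom(-,X)|_{\ct^c}$ for each $X\in\ca$. This functor is
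representable exactly when $X\in\ct^c$. It also detects $\ct^+$, $\ct^-$,
$\ct^-_c$ and the null sequences, since their definitions are unchanged if one
tests against every compact object in place of $G$. Finally, if $\ca$ is
$\ct^-$ or $\ct^b$, then $X\in\ca$ lies in $\tsb$ if and only if
$\Hom(X,D_k)=0$ for $k\gg0$, for every null sequence $(D_k)$ in $\ca$. This
follows from \eqref{eq:cells} and the third paragraph of the proof of
Lemma~\ref{lem:towers}.
\end{proof}

\end{document}
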